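\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bI}{\mathbb{I}_2}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ccD}{\mathscr{D}}
\newcommand{\ccE}{\mathscr{E}}
\newcommand{\dz}{\partial_z}
\newcommand{\dzb}{\partial_{\bar z}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[$\delta$-shell interactions by reflection]{Two-dimensional Dirac operators with general $\delta$-shell interactions: self-adjointness by reflection}
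\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Cassano, Lotoreichik, Mas and Tu\v{s}ek on the self-adjointness, $H^1$-regularity and spectrum of the planar Dirac operator with a non-critical $\delta$-shell interaction on a smooth closed curve. After one spinor component is reflected across the curve, the transmission condition says that a certain function has no jump, and regularity follows from Plancherel's theorem. One argument covers all non-critical smooth couplings. We also deduce the approximation by regular potentials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the Dirac operator in the plane with a local interaction concentrated on a closed curve, a model for relativistic particles meeting a thin barrier. Our aim is a short and self-contained proof of the self-adjointness theorem of Cassano, Lotoreichik, Mas and Tu\v{s}ek \cite{CLMT}, including its spectral assertions.

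Fix $m\in\R$ and put
\[
D_0:=-i\sigma\cdot\nabla+m\sigma_3,\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
where $\sigma\cdot a:=\sigma_1a_1+\sigma_2a_2$. Let $\Omega_+\subset\R^2$ be a bounded domain with $C^\infty$ boundary $\Sigma$, and let $\Omega_-:=\R^2\setminus\overline{\Omega_+}$. We write $\bn=(n_1,n_2)$ for the unit normal pointing into $\Omega_-$ and $\bt:=(-n_2,n_1)$ for the unit tangent. The operator under study is formally $D_0+B\delta_\Sigma$, where
\begin{equation}\label{eq:B}
B=\eta\bI+\tau\sigma_3+\lambda(\sigma\cdot\bt)+\omega(\sigma\cdot\bn),
\qquad \eta,\tau,\lambda,\omega\in C^\infty(\Sigma;\R),
\end{equation}
is an arbitrary smooth Hermitian matrix function on $\Sigma$.

The existing proofs of self-adjointness follow two routes. The first passes through singular integral operators on $\Sigma$, as in the three-dimensional work \cite{AMV}. In the plane, constant $\eta,\tau$ were treated in \cite{BHOP} with a boundary triple and the periodic pseudo-differential calculus, and \cite{CLMT} extends this to $\lambda\ne0$ and to variable coefficients. For constant couplings, the papers \cite{BHSS,BPZ} reach rough curves through jump relations for layer potentials and Fredholm properties of the Cauchy transform. The congruences of \cite{DP} transfer self-adjointness from one constant coupling to others. The second route verifies the Shapiro--Lopatinski condition and appeals to the general theory of elliptic boundary problems \cite{Rab,GUV}. Closest in spirit to this note is the direct proof in \cite{BFSV} for boundary conditions on a single domain, which uses the Riemann map, Hardy projections and a commutator bootstrap.

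None of these tools is needed here. A spinor $(u,v)^\top$ in the maximal domain has $\dzb u$ and $\dz v$ square integrable on each side of $\Sigma$. Reflecting $v$ across $\Sigma$ turns $\dz$ into $\dzb$, so the new pair $F$ is governed by the \emph{scalar} operator $\dzb$, which commutes with matrix multiplications up to bounded terms. The transmission condition then says that the function equal to
\[
(B+2\,\sigma\cdot\bt)F\ \text{ in }\Omega_+,\qquad -(B-2\,\sigma\cdot\bt)F\ \text{ in }\Omega_-
\]
does not jump across $\Sigma$. Such a function lies in $H^1$ by Plancherel's theorem. Non-criticality turns out to mean exactly that the two matrices can be inverted. Beyond this we use only the standard trace theory of $H^1$, Rellich's theorem and the spectral theorem.

Several ingredients are borrowed. The plan of proving regularity directly, and the standard facts in Section~\ref{ssec:traces}, come from \cite{BFSV}. Reflection is a classical way of turning a boundary problem for holomorphic functions into a jump problem \cite{Mus}; for its use in the regularity of Dirac-harmonic maps see \cite{SZ}. In \cite{GUV} transmission conditions are likewise transformed, there into local boundary conditions. Counting eigenvalues by squaring and localizing the operator goes back to \cite{HOP,BHOP}. What we have not found in the literature is the reflection of a single component and the resulting proof of Proposition~\ref{prop:reg}.

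\subsection*{Organization of the paper}
Section~\ref{sec:main} states the results and Section~\ref{sec:prelim} fixes the tools. The main theorem is proved in Section~\ref{sec:core}, and the approximation theorem is derived from it in Section~\ref{sec:approx}. Section~\ref{sec:final} comments on the limits of the method. Theorem numbers in \cite{CLMT} refer to the arXiv version of February 2021.

\section{Main results}\label{sec:main}

Unless stated otherwise, derivatives are taken in $\R^2\setminus\Sigma$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^2)$. Set
\[
\cH:=\{f\in L^2(\R^2;\C^2)\mid \sigma\cdot\nabla f\in L^2(\R^2\setminus\Sigma;\C^2)\},
\qquad \cH^1:=H^1(\R^2\setminus\Sigma;\C^2),
\]
and give $\cH$ the graph norm. Every $f\in\cH$ has traces $\cT_\pm f\in H^{-1/2}(\Sigma;\C^2)$ from $\Omega_\pm$, see Lemma~\ref{lem:trace}. With the abbreviations
\[
[f]:=i(\sigma\cdot\bn)(\cT_-f-\cT_+f),\qquad \{f\}:=\tfrac12(\cT_+f+\cT_-f),
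\]
the operator of \cite{CLMT} is
\begin{equation}\label{eq:D}
\ccD_Bf:=D_0f,\qquad \dom\ccD_B:=\big\{f\in\cH\ \big|\ [f]=B\{f\}\big\}.
\end{equation}

\subsection{The non-critical case}
We call $B$ \emph{non-critical} if both matrices
\begin{equation}\label{eq:P}
P_\pm:=B\pm2\,\sigma\cdot\bt
\end{equation}
are invertible at every point of $\Sigma$. Their determinants are $\eta^2-\tau^2-(\lambda\pm2)^2-\omega^2$. For $\omega=0$ and $d:=\eta^2-\tau^2-\lambda^2$ this gives
\[
\det P_+\det P_-=(d-4)^2-16\lambda^2=16\Big[\Big(\frac d4-1\Big)^2-\lambda^2\Big],
\]
so our condition is the non-criticality condition of \cite{CLMT}.

\begin{theorem}\label{thm:main}
Let $B$ in \eqref{eq:B} be non-critical. Then $\ccD_B$ is self-adjoint in $L^2(\R^2;\C^2)$, its domain is contained in $H^1(\R^2\setminus\Sigma;\C^2)$,
\[
\sigma_{ess}(\ccD_B)=(-\infty,-|m|]\cup[|m|,+\infty),
\]
and the discrete spectrum of $\ccD_B$ is finite.
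\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.2]{CLMT}, which assumes in addition that $\omega=0$ and that either $d$ has no zeros or the coefficients are constant with $d=0$. General couplings are also accessible through elliptic theory \cite{Rab,GUV}, so we claim novelty for the proof rather than for the statement.
\end{remark}

\subsection{Approximation of $\delta$-shell interactions by regular potentials}
Near $\Sigma$ write $x=x_\Sigma+p\,\bn(x_\Sigma)$ with $x_\Sigma\in\Sigma$. Choose $h\in L^\infty(\R;\R)$ with $\supp h\subset(-1,1)$ and $\int h=1$, and put $h_\epsilon(p):=\epsilon^{-1}h(p/\epsilon)$. For small $\epsilon>0$ let $V_\epsilon(x):=h_\epsilon(p)B(x_\Sigma)$ within distance $\epsilon$ of $\Sigma$, and $V_\epsilon:=0$ elsewhere. Since $V_\epsilon$ is bounded and Hermitian, $\ccE_\epsilon:=D_0+V_\epsilon$ is self-adjoint on $H^1(\R^2;\C^2)$.

\begin{theorem}\label{thm:approx}
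Let $\omega=0$, and suppose that $d$ takes none of the values $(2k+1)^2\pi^2$, $k\in\mathbb{N}_0$. Put
\[
\hat B:=\frac{\tan(\sqrt d/2)}{\sqrt d/2}\,B,
\]
where the factor means $1$ if $d=0$ and $\tanh(\sqrt{-d}/2)/(\sqrt{-d}/2)$ if $d<0$. If $\hat B$ is non-critical, then $\ccE_\epsilon\to\ccD_{\hat B}$ in the strong resolvent sense as $\epsilon\to0$.
\end{theorem}

The factor is a real-analytic function of $d$ away from the excluded values, so $\hat B$ is smooth. Theorem~\ref{thm:approx} contains \cite[Theorem 2.5]{CLMT}. Its analytic input is Theorem~\ref{thm:main}, and the rest is a shortened form of the argument in \cite{CLMT}. For norm resolvent convergence under further conditions, see \cite{BHS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pauli matrices}
The matrices $\sigma\cdot\bn$, $\sigma\cdot\bt$ and $\sigma_3$ anticommute pairwise and square to $\bI$. With $\dz:=\frac12(\partial_1-i\partial_2)$ and $\dzb:=\frac12(\partial_1+i\partial_2)$ we have
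\begin{equation}\label{eq:pauli}
(\sigma\cdot\bt)\sigma_3=i(\sigma\cdot\bn),\qquad
\sigma\cdot\nabla\begin{pmatrix}u\\v\end{pmatrix}=2\begin{pmatrix}\dz v\\ \dzb u\end{pmatrix}.
\end{equation}
Hence $\cH=H(\dzb)\times H(\dz)$, where $H(\dzb)$ consists of the scalar functions $u\in L^2(\R^2)$ with $\dzb u\in L^2(\R^2\setminus\Sigma)$, and $H(\dz)$ is defined in the same way.

Since $|(\sigma\cdot\xi)a|=|\xi||a|$ for $\xi\in\R^2$ and $a\in\C^2$, Plancherel's theorem gives, for distributional derivatives on the \emph{whole} plane,
\begin{equation}\label{eq:planch}
f,\ \sigma\cdot\nabla f\in L^2(\R^2;\C^2)\quad\Longrightarrow\quad
f\in H^1(\R^2;\C^2),\quad \|\nabla f\|=\|\sigma\cdot\nabla f\|.
\end{equation}

\subsection{Tubular neighborhoods of $\Sigma$}
Let $\Sigma_\beta:=\{x\mid \operatorname{dist}(x,\Sigma)<\beta\}$. Fix $\beta>0$ so small that $(x_\Sigma,p)\mapsto x_\Sigma+p\,\bn(x_\Sigma)$ is a diffeomorphism of $\Sigma\times(-2\beta,2\beta)$ onto $\Sigma_{2\beta}$. Functions on $\Sigma$ are extended to $\Sigma_{2\beta}$ independently of $p$. Then $\nabla p=\bn$, and $p<0$ on the side of $\Omega_+$.

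Fix a cut-off $\chi\in C_c^\infty(\Sigma_\beta;[0,1])$ equal to $1$ near $\Sigma$. Functions with compact support in $\Sigma_\beta$ are extended by zero. The reflection
\[
\rho(x_\Sigma+p\,\bn):=x_\Sigma-p\,\bn
\]
is a smooth involution of $\Sigma_\beta$ with bounded derivatives. It fixes $\Sigma$ and exchanges the two sides. Identify $\R^2$ with $\C$. At a point of $\Sigma$ the differential of $\rho$ is the orthogonal reflection in the tangent line, which is antilinear over $\C$. Thus $\dz\rho=0$ on $\Sigma$, and so
\begin{equation}\label{eq:rho}
|\dz\rho|\le C|p|\quad\text{in }\Sigma_\beta.
\end{equation}
Here and below $C$ denotes constants depending only on the fixed data.

\subsection{Trace operators}\label{ssec:traces}
The two lemmas of this subsection are standard. We include the proofs, which follow \cite[Section 2.1]{BFSV}.

\begin{lemma}\label{lem:trace}
The space $\cH^1$ is dense in $\cH$, and the traces on $\cH^1$ extend to bounded maps $\cT_\pm:\cH\to H^{-1/2}(\Sigma;\C^2)$. For $f\in\cH$ and $g\in\cH^1$,
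\begin{equation}\label{eq:green}
\langle D_0f,g\rangle-\langle f,D_0g\rangle
=\big\langle[f],\{g\}\big\rangle_\Sigma-\big\langle\{f\},[g]\big\rangle_\Sigma,
\end{equation}
where $\langle\cdot,\cdot\rangle_\Sigma$ is the pairing of $H^{-1/2}$ with $H^{1/2}$.
\end{lemma}

\begin{proof}
Write $L:=-i\sigma\cdot\nabla$. Let $f\in\cH$ be supported on one side $\Omega_\pm$ and orthogonal to $\cH^1$ in $\cH$, and put $w:=Lf$. Then $\langle w,L\varphi\rangle=-\langle f,\varphi\rangle$ for all $\varphi\in C_c^\infty(\R^2;\C^2)$, so $Lw=-f$ on the whole plane. By \eqref{eq:planch}, $w\in H^1(\R^2;\C^2)$. As $w$ vanishes on the other side, it belongs to $H^1_0(\Omega_\pm;\C^2)$. Hence $\|w\|^2=\langle w,Lf\rangle=\langle Lw,f\rangle=-\|f\|^2$, and $f=0$. This proves density.

For $f,g\in\cH^1$ the divergence theorem gives
\[
\langle D_0f,g\rangle_{L^2(\Omega_\pm)}-\langle f,D_0g\rangle_{L^2(\Omega_\pm)}
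=\mp\big\langle i(\sigma\cdot\bn)\cT_\pm f,\cT_\pm g\big\rangle_\Sigma.
\]
Taking for $g$ a bounded $H^1$-extension of arbitrary $H^{1/2}$ data, we get $\|\cT_\pm f\|_{H^{-1/2}}\le C\|f\|_\cH$. The sum of the two identities is \eqref{eq:green}, which extends to $f\in\cH$ by density.
\end{proof}

By density, traces act componentwise and commute with multiplication by smooth scalar functions that are bounded together with their gradients. In particular, traces are defined on $H(\dzb)$ and on $H(\dz)$, and $H^1(\R^2\setminus\Sigma)$ is dense in both spaces.

\begin{lemma}\label{lem:glue}
If $f\in\cH$ and $\cT_+f=\cT_-f$, then $f\in H^1(\R^2;\C^2)$ and $\|\nabla f\|=\|\sigma\cdot\nabla f\|$. In particular, a function $w$ in $H(\dzb)$ or in $H(\dz)$ with $\cT_+w=\cT_-w$ lies in $H^1(\R^2)$, and $\|\nabla w\|=2\|\dzb w\|=2\|\dz w\|$.
\end{lemma}

\begin{proof}
For $g\in C_c^\infty(\R^2;\C^2)$ the right-hand side of \eqref{eq:green} vanishes. So $\sigma\cdot\nabla f$, computed on the whole plane, is in $L^2$, and \eqref{eq:planch} applies. For the second claim take $f=(w,0)^\top$ and $f=(0,w)^\top$.
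\end{proof}

\section{The non-critical case}\label{sec:core}

We first check that the reflection converts $\dz$ into $\dzb$, although it is in general anticonformal only on $\Sigma$.

\begin{lemma}\label{lem:reflect}
For $v\in H(\dz)$ the function $Rv:=(\chi v)\circ\rho$ belongs to $H(\dzb)$, and
\begin{equation}\label{eq:reflect}
\cT_\pm Rv=\cT_\mp v,\qquad
\|Rv\|+\|\dzb Rv\|\le C\big(\|\dz v\|+\|v\|_{L^2(\Sigma_\beta)}\big).
\end{equation}
\end{lemma}

\begin{proof}
As $R$ is bounded in $L^2$, by density it is enough to prove \eqref{eq:reflect} for $v\in H^1(\R^2\setminus\Sigma)$. The trace identity and the bound on $\|Rv\|$ are then clear. Put $w:=\chi v$. The chain rule reads
\[
\dzb(w\circ\rho)=\big((\dz w)\circ\rho\big)\,\dzb\rho+\big((\dzb w)\circ\rho\big)\,\overline{\dz\rho}.
\]
By \eqref{eq:rho} and $|p\circ\rho|=|p|$, it follows that $\|\dzb Rv\|\le C(\|\dz w\|+\|p\,\dzb w\|)$. Both traces of $pw$ vanish, so $\|\dzb(pw)\|=\|\dz(pw)\|$ by Lemma~\ref{lem:glue}. Since $|\dz p|=|\dzb p|=\frac12$, we obtain
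\[
\|p\,\dzb w\|\le\|\dz(pw)\|+\tfrac12\|w\|\le\beta\|\dz w\|+\|w\|.
\]
Finally, $\|\dz w\|+\|w\|\le C(\|\dz v\|+\|v\|_{L^2(\Sigma_\beta)})$.
\end{proof}

The next proposition is the key step. For $f\in\cH$ put
\[
N(f):=\|\sigma\cdot\nabla f\|+\|f\|_{L^2(\Sigma_\beta)}.
\]

\begin{proposition}\label{prop:reg}
Let $B$ be non-critical. Then every $f\in\dom\ccD_B$ lies in $\cH^1$, and $\|\nabla f\|\le CN(f)$.
\end{proposition}

\begin{proof}
Write $f=(u,v)^\top$, $u_\pm:=\cT_\pm u$ and $v_\pm:=\cT_\pm v$. With $P_\pm$ from \eqref{eq:P}, set
\[
F:=\begin{pmatrix}\chi u\\ Rv\end{pmatrix},\qquad
G:=\begin{cases}P_+F&\text{in }\Omega_+,\\ -P_-F&\text{in }\Omega_-.\end{cases}
\]
By Lemma~\ref{lem:reflect}, both components of $F$ lie in $H(\dzb)$, with norms at most $CN(f)$. The same holds for $G$, because $P_\pm$ are smooth. Using \eqref{eq:reflect}, then \eqref{eq:pauli}, and then the transmission condition, we find
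\begin{align*}
\cT_+G-\cT_-G
&=P_+\begin{pmatrix}u_+\\v_-\end{pmatrix}+P_-\begin{pmatrix}u_-\\v_+\end{pmatrix}\\
&=B(\cT_+f+\cT_-f)+2(\sigma\cdot\bt)\sigma_3(\cT_+f-\cT_-f)
=2\big(B\{f\}-[f]\big)=0.
\end{align*}
Lemma~\ref{lem:glue}, applied to each component, gives $G\in H^1(\R^2;\C^2)$ with norm at most $CN(f)$.

Since $P_\pm^{-1}$ are smooth and $F=\pm P_\pm^{-1}G$ in $\Omega_\pm$, we get $\|F\|_{\cH^1}\le CN(f)$. Undoing the reflection, $\chi v=(Rv)\circ\rho$, gives $\|\chi f\|_{\cH^1}\le CN(f)$. The remainder $(1-\chi)f$ has zero traces. By Lemma~\ref{lem:glue} it lies in $H^1(\R^2;\C^2)$, and
\[
\|\nabla((1-\chi)f)\|=\|\sigma\cdot\nabla((1-\chi)f)\|\le CN(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Self-adjointness.} The domain of $\ccD_B$ contains $C_c^\infty(\R^2\setminus\Sigma;\C^2)$ and, by Proposition~\ref{prop:reg}, is contained in $\cH^1$. As $B$ is Hermitian, \eqref{eq:green} shows that $\ccD_B$ is symmetric.

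Let $f\in\dom\ccD_B^*$. Testing against $C_c^\infty(\R^2\setminus\Sigma;\C^2)$ gives $f\in\cH$ and $\ccD_B^*f=D_0f$. Given $\varphi\in C^\infty(\Sigma;\C^2)$, choose $g\in\cH^1$ with $\cT_\pm g=\varphi\pm\frac i2(\sigma\cdot\bn)B\varphi$. Then $\{g\}=\varphi$ and $[g]=B\varphi$, so $g\in\dom\ccD_B$, and \eqref{eq:green} becomes
\[
0=\big\langle[f]-B\{f\},\varphi\big\rangle_\Sigma.
\]
Since $\varphi$ is arbitrary, $f\in\dom\ccD_B$. Thus $\ccD_B$ is self-adjoint.

\smallskip
\emph{The spectrum outside the gap.} Let $E\in\R$ with $|E|\ge|m|$, and choose $\xi\in\R^2$ with $|\xi|^2=E^2-m^2$. The Hermitian matrix $\sigma\cdot\xi+m\sigma_3$ is traceless with square $E^2\bI$, so it has a unit eigenvector $a$ with eigenvalue $E$. Take $\phi\in C_c^\infty(\R^2)$ with $\|\phi\|=1$ and put
\[
f_k(x):=k^{-1}\phi\big((x-x_k)/k\big)e^{i\xi\cdot x}a,
\]
where the points $x_k$ are chosen so that the supports are disjoint and lie in $\Omega_-$. The $f_k$ are orthonormal, and $\|(\ccD_B-E)f_k\|=O(1/k)$. Hence $E\in\sigma_{ess}(\ccD_B)$.

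\smallskip
\emph{The spectrum in the gap.} It remains to show that the spectral subspace $\mathcal M$ of $\ccD_B$ for the interval $[-|m|,|m|]$ has finite dimension. Put $q(f):=\re\langle-i\sigma\cdot\nabla f,\sigma_3f\rangle$. Every $f\in\mathcal M$ lies in $\dom\ccD_B$ and satisfies
\begin{equation}\label{eq:square}
\|\sigma\cdot\nabla f\|^2+2m\,q(f)=\|\ccD_Bf\|^2-m^2\|f\|^2\le0.
\end{equation}
The form $q$ vanishes on $H^1(\R^2;\C^2)$, because there $-i\sigma\cdot\nabla$ is symmetric and anticommutes with $\sigma_3$. The function $(1-\chi)f$ belongs to this space and agrees with $f$ outside $\supp\chi$. Therefore
\[
|q(f)|=\big|q(f)-q((1-\chi)f)\big|\le CN(f)\,\|f\|_{L^2(\Sigma_\beta)}.
\]
Inserting this in \eqref{eq:square} gives $\|\sigma\cdot\nabla f\|\le C\|f\|_{L^2(\Sigma_\beta)}$. By Proposition~\ref{prop:reg},
\[
\|\nabla f\|\le C\|f\|_{L^2(\Sigma_\beta)}\qquad\text{for all }f\in\mathcal M.
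\]
So restriction to $\Sigma_\beta$ is injective on $\mathcal M$: an element that vanishes on $\Sigma_\beta$ is locally constant, hence zero. Moreover, on the space of restrictions the $L^2(\Sigma_\beta)$-norm dominates the $H^1(\Sigma_\beta\setminus\Sigma)$-norm. By Rellich's theorem the $L^2$ unit ball of that space is precompact, so $\dim\mathcal M<\infty$.
\end{proof}

\section{Approximation of $\delta$-shell interactions by regular potentials}\label{sec:approx}

The approximating functions below are those of \cite[Section 8]{CLMT}, where the idea is adapted from the one-dimensional work \cite{Hug}.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
By \eqref{eq:pauli}, the matrix $A:=i(\sigma\cdot\bn)B$ equals $i\eta(\sigma\cdot\bn)+\tau(\sigma\cdot\bt)-\lambda\sigma_3$. Hence $A^2=-d\,\bI$, and summing the exponential series gives
\[
e^{\pm A/2}=\cos(\sqrt d/2)\Big(\bI\pm\tfrac i2(\sigma\cdot\bn)\hat B\Big).
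\]
Let $f\in\dom\ccD_{\hat B}$, so that $f\in\cH^1$ by Theorem~\ref{thm:main}. Multiplying $[f]=\hat B\{f\}$ by $i\cos(\sqrt d/2)(\sigma\cdot\bn)$ yields $e^{-A/2}\cT_+f=e^{A/2}\cT_-f$, that is, $\cT_+f=e^A\cT_-f$.

For $0<\epsilon<\beta$ put
\[
H_\epsilon(p):=\mathbf 1_{(0,\infty)}(p)-\int_{-\infty}^ph_\epsilon(r)\,dr.
\]
This function is bounded uniformly in $\epsilon$, vanishes for $|p|\ge\epsilon$, jumps by $1$ at $0$, and has derivative $-h_\epsilon$ elsewhere. Let $U_\epsilon:=\exp(H_\epsilon(p)A)$ in $\Sigma_\beta$ and $U_\epsilon:=\bI$ outside. Then $U_\epsilon$ is Lipschitz up to $\Sigma$ on each side, so $f_\epsilon:=U_\epsilon f\in\cH^1$. Moreover,
\[
\cT_+f_\epsilon=e^{H_\epsilon(0-)A}e^A\cT_-f=e^{H_\epsilon(0+)A}\cT_-f=\cT_-f_\epsilon .
\]
By Lemma~\ref{lem:glue}, $f_\epsilon\in\dom\ccE_\epsilon$.

Apply the chain rule to the smooth map $(x,r)\mapsto e^{rA(x)}$, with $r=H_\epsilon(p)$ and $\nabla p=\bn$. This gives
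\[
-i\sigma\cdot\nabla U_\epsilon=ih_\epsilon(p)(\sigma\cdot\bn)AU_\epsilon+Q_\epsilon=-V_\epsilon U_\epsilon+Q_\epsilon,
\]
where $Q_\epsilon$ collects the derivatives in $x$ at fixed $r$. Both $Q_\epsilon$ and $U_\epsilon-\bI$ are bounded uniformly in $\epsilon$ and vanish outside $\Sigma_\epsilon$. The terms containing $V_\epsilon$ cancel in $\ccE_\epsilon f_\epsilon$, and we obtain
\[
\|f_\epsilon-f\|+\|\ccE_\epsilon f_\epsilon-\ccD_{\hat B}f\|\le C\|f\|_{H^1(\Sigma_\epsilon\setminus\Sigma)}\xrightarrow[\epsilon\to0]{}0.
\]
Finally, let $\zeta\in\C\setminus\R$ and $g:=(\ccD_{\hat B}-\zeta)f$. Since $\|(\ccE_\epsilon-\zeta)^{-1}\|\le|\operatorname{Im}\zeta|^{-1}$,
\[
(\ccE_\epsilon-\zeta)^{-1}g-f=(\ccE_\epsilon-\zeta)^{-1}\big(g-(\ccE_\epsilon-\zeta)f_\epsilon\big)+f_\epsilon-f\xrightarrow[\epsilon\to0]{}0.
\]
By Theorem~\ref{thm:main}, every $g\in L^2(\R^2;\C^2)$ is of this form, and $f=(\ccD_{\hat B}-\zeta)^{-1}g$.
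\end{proof}

\section{Final remark: scope of the method}\label{sec:final}

Non-criticality enters the proof only when $P_\pm$ are inverted in Proposition~\ref{prop:reg}, and it cannot simply be omitted. For $B=\pm2\,\sigma\cdot\bt$ one of these matrices is zero, and the domain is not contained in $H^s(\R^2\setminus\Sigma;\C^2)$ for any $s>0$ \cite[Theorem 2.4]{CLMT}. We do not treat critical couplings here.

The reflection argument also relies on the splitting \eqref{eq:pauli} of $\sigma\cdot\nabla$ into two scalar operators, which is particular to the plane. For surfaces in $\R^3$, for rough curves, and for Krein-type resolvent formulas we refer to \cite{BHSS,BPZ,GUV}.

\end{document}
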